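# Predictions for isolated prompt photon production at the LHC at √s = 13 TeV beyond NNLO: isolation logarithms and hadronization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Isolated prompt photons probe perturbative QCD and the gluon density, and their cross section is now known at next-to-next-to-leading order (NNLO). We calculate two effects of the isolation cut that lie beyond this order. For a narrow cone of radius $R$ and a small isolation energy $E_0$, both act as an increase of the cone radius. We first derive an exact sum rule for the evolution of non-global logarithms. It gives the leading logarithms of $E_0$ at N³LO and N⁴LO in closed form and with full colour. We then show that hadronization produces a linear power correction which is not suppressed by the photon energy. At lowest order it amounts to $R\to R+\Omega_q/(\pi E_0)$, where $\Omega_q$ is the parameter already known from event shapes and jets. We resum the double logarithms that multiply this term. For the ATLAS kinematics, we estimate that each effect lowers the cross section by roughly 1–1.5%.

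## I. Introduction

Prompt photons have been used for four decades to study the short-distance structure of hadrons. They are produced either directly in the hard scattering or in the fragmentation of a parton. To separate them from the photons of hadron decays, experiments limit the hadronic transverse energy in a cone around the photon. The theoretical prediction must implement the same cut.

Goharipour and Mehraban [1] used the next-to-leading order (NLO) program JetPhox [2] to predict the isolated cross section at 13 TeV. They found a fragmentation component of at most about 5% and a scale uncertainty of up to 20%. NNLO predictions were obtained with idealized isolation [3] and later with the experimental fixed cone [4]. The scale uncertainty of the latter is about $(+1.5,-3.0)\%$. For photon pairs with idealized isolation, N³LO has recently been reached [5].

At this precision the cut itself needs attention. The logarithms of $R$ were resummed in Refs. [6,7]. The logarithms of the isolation energy are non-global [8], and their factorization was established in Refs. [9,10]. Becher, Favrod and Xu [10] obtained the NNLO logarithm analytically and resummed the leading series numerically at large $N_c$. They also pointed out that the relevant scale, $E_0R$, is low. For ATLAS it is only 1–2.5 GeV. Hadronization corrections are nevertheless estimated with event generators [11], and we know of no analytic calculation of them for a fixed cone.

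In this work we go beyond these results in two ways. We calculate the leading isolation logarithms analytically, with full colour, two orders beyond NNLO [Eq. (17)]. We also derive the leading hadronization correction and show that it needs no new parameter at lowest order [Eqs. (22) and (28)]. This is not a complete N³LO calculation, and the accuracy of each result is stated with it.

Section II introduces the effective cone radius. Sections III and IV treat its perturbative and nonperturbative parts. Section V gives estimates for 13 TeV and discusses cross-section ratios, and Sec. VI concludes.

## II. The isolated cross section and the effective cone radius

A photon of transverse energy $E_T$ is isolated if

$$\sum_{i:\ \Delta\eta_i^2+\Delta\phi_i^2<R^2}E_{T,i}\le E_0 . \tag{1}$$

ATLAS uses $E_0=4.8\ \text{GeV}+0.0042\,E_T$, with $R=0.4$ or $0.2$ [11]. We define

$$\epsilon=E_0/E_T,\qquad L=\ln(1/\epsilon),\qquad \kappa=E_0R .$$

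Our starting point is the factorization of Refs. [9,10]. Up to powers of $R$,

$$d\sigma=d\sigma^{\rm dir}+\sum_{i=q,\bar q,g}d\sigma_i\otimes\mathcal F_{i\to\gamma}. \tag{2}$$

Here $d\sigma_i$ is the inclusive cross section for parton $i$, and all dependence on the isolation is in $\mathcal F_{i\to\gamma}$. Up to powers of $\epsilon$, $\mathcal F_{i\to\gamma}$ factorizes further. One factor describes energetic partons outside the cone. The other is a matrix element of Wilson lines, which describes their soft radiation into the cone. The ordinary fragmentation functions enter only in the terms suppressed by $\epsilon$.

At lowest order the energetic system is one quark. Let $x$ be its position relative to the photon in the $(\eta,\phi)$ plane. Its distribution is

$$\frac{\alpha e_q^2}{2\pi}\,P(z)\,dz\,\frac{d^2x}{\pi|x|^2},\qquad P(z)=\frac{1+(1-z)^2}{z}.$$

Soft radiation sees two Wilson lines. One follows the quark. The other carries the colour of the rest of the event and lies at infinity in this plane. Let $U(x)$ be the probability that their radiation satisfies Eq. (1). Since $U\to1$ at large $|x|$, the veto does not affect the $\overline{\rm MS}$ subtraction, and

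$$\mathcal F_{q\to\gamma}=\frac{\alpha e_q^2}{2\pi}\left\{P(z)\left[\ln\frac{\mu^2}{(1-z)^2E_T^2R^2}-\Delta\right]-z\right\}, \tag{3}$$

$$\Delta=\int_{|x|>R}\frac{d^2x}{\pi|x|^2}\,\bigl[1-U(x)\bigr]. \tag{4}$$

For $\Delta=0$ this is the known NLO function [2,10]. At $\mu\sim E_TR$, the omitted perturbative terms have fewer powers of $L$ than of $\alpha_s$.

Equation (3) shows that the veto replaces $R$ by an effective radius,

$$R_{\rm eff}=R\,e^{\Delta/2},\qquad \frac{\delta\sigma}{\sigma}=-h\,\Delta,\qquad h=-\frac{\partial\ln\sigma}{\partial\ln R^2}. \tag{5}$$

Here $\delta\sigma$ is the change caused by $\Delta$, and $h$ is evaluated in the narrow-cone limit. Equation (3) is the boundary condition of the linear evolution that resums $\ln R$, so Eq. (5) also holds after the leading logarithms of $R$ are resummed. It remains to calculate $\Delta=\Delta_{\rm pert}+\Delta_{\rm had}$.

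## III. The study of the isolation logarithms

The leading logarithms depend on the variable

$$\tau=\int_{E_0}^{E_T}\frac{dE}{E}\,\frac{\alpha_s(ER)}{\pi}. \tag{6}$$

A term $\tau^k$ in $\Delta$ first contributes to the cross section at N$^{k+1}$LO.

### A. An exact sum rule

We treat $x$ as a complex number and apply the map $x\mapsto R/x$. The exterior of the cone becomes the unit disc. The Wilson line at infinity goes to $0$, and the quark goes to a point $b$ with $s=|b|^2=R^2/|x|^2$.

At large $N_c$, with $t=N_c\tau$, the veto probability of a dipole $(a,b)$ obeys the Banfi–Marchesini–Smye equation [12],

$$\partial_tU_{ab}=-r_{ab}U_{ab}+\int_{|w|<1}d\omega_{ab}\,\bigl(U_{aw}U_{wb}-U_{ab}\bigr), \tag{7}$$

$$d\omega_{ab}=\frac{d^2w}{2\pi}\,\frac{|a-b|^2}{|a-w|^2|w-b|^2},\qquad r_{ab}=\int_{|w|>1}d\omega_{ab},$$

with $U=1$ at $t=0$. The measure $d\omega_{ab}$ is Möbius invariant, so $U_{ab}$ depends only on $s_{ab}=|a-b|^2/|1-\bar ab|^2$ [13,14]. We set $a=0$ and $s'=|w|^2$. The azimuthal average of $|w-b|^{-2}$ is $1/|s'-s|$, which gives

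$$r(s)=-\tfrac12\ln(1-s).$$

Define $n=1-U$ and the moments $M_k[f]=\int_0^1ds\,s^{k-1}f(s)$. Then $\Delta_{\rm pert}=M_0[n]$, and Eq. (7) becomes

$$\partial_tn=r(1-n)+\mathcal Hn-\int d\omega_{0b}\,n_{0w}n_{wb}, \tag{8}$$

where $\mathcal Hf=\int d\omega_{0b}\,(f_{0w}+f_{wb}-f_{0b})$. The operator $\mathcal H$ is the BFKL kernel [15] restricted to the disc.

We first reduce $\mathcal H$ to one dimension. Remove small discs of radii $\rho$ and $\rho(1-s)$ around $0$ and $b$. As $\rho\to0$, the map $w\mapsto(b-w)/(1-\bar bw)$ exchanges these discs and preserves $d\omega_{0b}$. The terms $f_{0w}$ and $f_{wb}$ therefore contribute equally. On the remaining domain,

$$\int d\omega_{0b}=\ln\frac{s}{\rho^2}-\frac12\ln(1-s),\qquad \int d\omega_{0b}\,\frac{s'}{s}=-\frac12\ln\bigl[\rho^2(1-s)\bigr]. \tag{9}$$

The first integral is the whole-plane value $\ln\{s/[\rho^2(1-s)]\}$ minus $r$. For the second, use polar coordinates around $b$ and the fact that the two segments of any chord through $b$ have product $1-s$.

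We now add and subtract $2f(s)s'/s$ in the integrand of $\mathcal Hf$. The cutoff cancels, and

$$\mathcal Hf(s)=s\int_0^1\frac{ds'}{|s'-s|}\left[\frac{f(s')}{s'}-\frac{f(s)}{s}\right]+(r-\ln s)\,f(s). \tag{10}$$

When we integrate over $ds/s$, the first term becomes antisymmetric under $s\leftrightarrow s'$ and vanishes. Hence

$$M_0[\mathcal Hf]=M_0[(r-\ln s)f]. \tag{11}$$

For the nonlinear term in Eq. (8), write $ds/s$ as $d^2b/(\pi|b|^2)$. At fixed $w$, change variables from $b$ to $v=(b-w)/(1-\bar wb)$. Then $s_{wb}=|v|^2$ and

$$\frac{d^2b}{|b-w|^2}=\frac{d^2v}{|v|^2\,|1+\bar wv|^2}.$$

After the angular integrations, this term contributes

$$-\frac12\int_0^1\frac{ds'}{s'}\int_0^1\frac{ds''}{s''}\,\frac{n(s')\,n(s'')}{1-s's''}=-\frac12\sum_{k\ge0}M_k[n]^2 .$$

The terms $M_0[rn]$ cancel between Eqs. (8) and (11), and $M_0[r]=\zeta_2/2$. We obtain

$$\frac{d\Delta_{\rm pert}}{dt}=\frac{\zeta_2}{2}-M_0[n\ln s]-\frac12\sum_{k=0}^\infty M_k[n]^2 . \tag{12}$$

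This sum rule holds to all orders in $t$. It gives $\Delta_{\rm pert}$ at $k+1$ loops from the solution at $k$ loops.

### B. The coefficients with full colour

Equation (8) gives $n=t\,r+\tfrac12t^2(K-r^2)+O(t^3)$, with $K=\mathcal Hr$. To find $K$, expand $r/s=\frac12\sum_{m\ge0}s^m/(m+1)$ and use

$$\int_0^1ds'\,\frac{s'^m-s^m}{|s'-s|}=\sum_{j=1}^m\frac{s^{m-j}}{j}-2S_1(m)\,s^m,\qquad S_p(m)=\sum_{j=1}^mj^{-p}.$$

The integral term of Eq. (10) sums to $\frac12{\rm Li}_2(s)-\frac14\ln^2(1-s)$. Adding the local term, we recover the known two-loop function [14],

$$K(s)=\tfrac12\bigl[{\rm Li}_2(s)+\ln s\,\ln(1-s)\bigr],\qquad K'(s)=-\frac{\ln s}{2(1-s)}. \tag{13}$$

The required moments are standard polylogarithmic integrals. Those containing $K$ follow from one integration by parts:

$$\begin{aligned}
&M_0[r\ln s]=-\tfrac12\zeta_3, && M_0[r^2]=\tfrac12\zeta_3, && M_0[K]=\zeta_3,\\
&M_0[r^2\ln s]=-\tfrac18\zeta_4, && M_0[r^3]=\tfrac34\zeta_4, && M_0[K\ln s]=-\tfrac32\zeta_4,\\
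&M_0[rK]=\tfrac7{16}\zeta_4, && M_{k\ge1}[r]=\frac{S_1(k)}{2k}.
\end{aligned} \tag{14}$$

Using $\sum_kS_1(k)^2/k^2=17\zeta_4/4$ and $\zeta_2^2=5\zeta_4/2$, we find $\sum_{k\ge0}M_k[r]^2=27\zeta_4/16$. The $t^2$ coefficient in Eq. (12) is then $(\frac{11}{16}-\frac{27}{32})\zeta_4$, and

$$\Delta_{\rm pert}\big|_{N_c\to\infty}=\frac{\zeta_2}{2}\,t+\frac{\zeta_3}{4}\,t^2-\frac{5\zeta_4}{96}\,t^3+O(t^4). \tag{15}$$

To restore the colour factors, we use non-Abelian exponentiation [16], as was done for the hemisphere mass in Ref. [17]. The Laplace transform of Eq. (1) is a product over particles, so the theorem applies. For two Wilson lines, the purely gluonic part of the exponent has the single colour factor $C_FC_A^{k-1}$ at $k\le3$ loops. Quark loops affect the leading logarithms only through the running coupling in Eq. (6). Therefore

$$\ln U=-2C_F\tau\,r-C_FC_A\tau^2K+2C_FC_A^2\tau^3\,G+O(\tau^4), \tag{16}$$

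where $G(s)$ does not depend on $N_c$.

At large $N_c$, the $t^3$ coefficient of $n$ is $n_3=r^3/6-rK/2-G$. Comparing with Eq. (15) gives

$$M_0[G]=\left(\tfrac18-\tfrac7{32}+\tfrac5{96}\right)\zeta_4=-\tfrac1{24}\zeta_4 .$$

We now expand $1-U$ with full colour and use Eq. (14). This gives our first main result:

$$\boxed{\begin{aligned}\Delta_{\rm pert}={}&\zeta_2\,C_F\,\tau+\zeta_3\,C_F(C_A-C_F)\,\tau^2\\&+\zeta_4\,C_F\left(C_F^2-\tfrac78C_FC_A+\tfrac1{12}C_A^2\right)\tau^3+O(\tau^4).\end{aligned}} \tag{17}$$

For three colours, $\Delta_{\rm pert}=2.193\,\tau+2.671\,\tau^2-1.403\,\tau^3+\dots$

The first term reproduces the NNLO logarithm of Ref. [10]. For $C_A=0$ and fixed coupling, $U=(1-s)^{C_F\tau}$ and $\Delta_{\rm pert}=\psi(1+C_F\tau)+\gamma_E$, whose expansion agrees with Eq. (17). The second term also shows that independent emissions alone would give the wrong sign at N³LO.

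### C. The next order at large $N_c$

To estimate the truncation error, we use the three-loop dipole function of Schwartz and Zhu [14]. In harmonic polylogarithms of our variable $s$, with $H_1=-\ln(1-s)$, it reads

$$G=\tfrac16\zeta_2H_1+\tfrac16H_{1,1,0}-\tfrac1{12}H_{1,0,0}. \tag{18}$$

Its zeroth moment is $\zeta_2^2/6-\zeta_2^2/12-\zeta_4/4=-\zeta_4/24$. This checks the sum rule independently, since Eq. (18) was not used above.

At order $t^3$, Eq. (12) requires

$$M_0[r^3\ln s]=\tfrac34\zeta_2\zeta_3-\tfrac32\zeta_5,\quad M_0[rK\ln s]=\tfrac34\zeta_2\zeta_3-\tfrac{13}8\zeta_5,\quad M_0[G\ln s]=\tfrac7{12}\zeta_5-\tfrac16\zeta_2\zeta_3 .$$

Together they give $-M_0[n_3\ln s]=\zeta_5/48+\zeta_2\zeta_3/12$.

For $n_2=(K-r^2)/2$ we have $M_0[n_2]=\zeta_3/4$ and $M_{k\ge1}[n_2]=[S_2(k)-S_1(k)^2]/(8k)$. The Euler sums $\sum_kS_1S_2/k^2=\zeta_5+\zeta_2\zeta_3$ and $\sum_kS_1^3/k^2=10\zeta_5+\zeta_2\zeta_3$ then give

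$$\sum_{k\ge0}M_k[r]\,M_k[n_2]=\tfrac18\zeta_2\zeta_3-\tfrac9{16}\zeta_5 .$$

The N⁵LO term at large $N_c$ is therefore

$$\Delta_{\rm pert}^{(4)}=\left(\frac{7\zeta_5}{48}-\frac{\zeta_2\zeta_3}{96}\right)t^4\simeq0.131\,t^4 . \tag{19}$$

## IV. The study of the hadronization correction

A hadron with momentum of order $\Lambda\sim\Lambda_{\rm QCD}$ transverse to the quark, emitted at an angle $\theta$, carries an energy of order $\Lambda/\theta$. A quark within a distance $\Lambda/E_0$ of the edge of the cone can therefore fail the isolation through hadronization alone. We now calculate this effect.

### A. The leading term

As usual [18,19], we separate the modes at a transverse momentum $\mu_I$, with $\Lambda\ll\mu_I\ll\kappa$. Modes above $\mu_I$ are perturbative, and we switch them off in this subsection. Modes below $\mu_I$ are treated without any expansion in $\alpha_s$.

Place the quark at the origin of the angular plane. Hadron $i$ has energy $E_i$ (transverse to the beam), position $\vec\theta_i$, and momentum $p_i=E_i|\vec\theta_i|$ transverse to the quark. The squared Wilson-line amplitudes define a probability distribution for these hadrons. We use only three of its properties:

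1. It is invariant under rotations about the quark.
2. It is invariant under boosts along the quark, $\vec\theta_i\to c\,\vec\theta_i$ and $E_i\to E_i/c$.
3. The mean value $\Omega_q$ of $\sum_ip_i$ per unit $\ln|\vec\theta|$ is finite.

Hadron masses, multiplicities and correlations are arbitrary.

The parameter $\Omega_q$ is the mean scalar transverse momentum per unit rapidity. It gives the shift $2\Omega_q/Q$ of the thrust in the E-scheme [19,20]. It also gives the loss $\Omega_q/R$ in the transverse momentum of a narrow quark jet [21].

Let $X$ be the total energy in the half-plane $\theta^{(1)}>1$, where $\theta^{(1)}$ is the first component of $\vec\theta$. Properties 1–3 give

$$\langle X\rangle=\Omega_q\int_{-\pi/2}^{\pi/2}\frac{d\varphi}{2\pi}\int_{1/\cos\varphi}^\infty\frac{d\theta}{\theta^2}=\frac{\Omega_q}{\pi}. \tag{20}$$

By property 2, the energy in the half-plane $\theta^{(1)}>\xi$ has the same distribution as $X/\xi$.

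Let $\xi=|x|-R$ be the distance from the quark to the edge. By property 1 we may centre the cone at $(R+\xi,0)$. Call the energy inside it $E_{R,\xi}$. Equation (4) becomes

$$R\,\Delta_{\rm had}=2\int_0^\infty d\xi\,\frac{R}{R+\xi}\,{\rm Prob}\bigl(E_{R,\xi}>E_0\bigr). \tag{21}$$

At fixed $\xi$ these discs are nested, and they grow with $R$ to fill the half-plane $\theta^{(1)}>\xi$. Both factors in the integrand increase with $R$. By monotone convergence, the right-hand side increases to

$$2\int_0^\infty d\xi\;{\rm Prob}(X>\xi E_0)=\frac{2\langle X\rangle}{E_0}.$$

By property 2, $\Delta_{\rm had}$ depends only on $\kappa$, so this is the limit $\kappa\gg\Lambda$. We obtain our second main result:

$$\boxed{\ \Delta_{\rm had}=\frac{2\,\Omega_q}{\pi E_0R}\,\bigl[1+o(1)\bigr],\qquad R_{\rm eff}\simeq R+\frac{\Omega_q}{\pi E_0}.\ } \tag{22}$$

The same argument gives a bound at every $\kappa$. Replace the disc by the half-plane in Eq. (21) and apply Jensen's inequality:

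$$0\le\Delta_{\rm had}\le2\left\langle\ln\left(1+\frac X\kappa\right)\right\rangle\le2\ln\left(1+\frac{\Omega_q}{\pi\kappa}\right). \tag{23}$$

Thus, at this order, $R_{\rm eff}$ never exceeds the asymptotic value in Eq. (22).

The veto is a nonlinear function of the hadron momenta, and nonlinear observables generally lose the universality of linear power corrections [22]. Boundary effects in groomed jets, for example, involve new parameters [23]. Here the integration over the position of the quark makes the veto linear, so only the mean energy flow survives.

The correction is also not suppressed by $E_T$. At fixed $E_0$ and $R$, the fragmentation component falls like $\epsilon$, up to logarithms, while Eq. (22) stays constant. A quark inside the cone can pass the cut through hadronization only if it lies within about $\Lambda/E_T$ of the edge. That effect is smaller by a factor $\epsilon$.

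### B. A check from the infrared renormalon

Consider one soft gluon, emitted with probability

$$\frac{C_F\alpha_s(k_T)}{\pi}\,\frac{dE}{E}\,\frac{d^2\theta}{\pi\theta^2},\qquad k_T=E\theta .$$

We take the Borel transform by writing $\alpha_s(k_T)\to\alpha_s\,(k_T/\mu)^{-2u}$. Integrating over $E>E_0$ in Eq. (4) gives

$$\Delta=\frac{C_F\alpha_s}{\pi}\left(\frac{\kappa}{\mu}\right)^{-2u}\frac{I(u)}{2u},$$

$$I(u)=\int_{|x|>1}\frac{d^2x}{\pi|x|^2}\int_{|y|<1}\frac{d^2y}{\pi|x-y|^{2+2u}}=\sum_{k\ge0}\frac{[(1+u)_k]^2}{k!\,(k+1)!\,(k+1+u)}. \tag{24}$$

Here $(1+u)_k$ is the rising factorial, and the series follows from expanding in $y/x$ and its conjugate. At $u=0$ we recover $I=\zeta_2$.

The terms behave as $k^{2u-2}/\Gamma(1+u)^2$ at large $k$. There is thus a pole at $u=1/2$, where

$$\Delta\simeq\frac{4C_F\alpha_s}{\pi^2}\,\frac{\mu}{\kappa}\,\frac1{1-2u}.$$

In the same approximation,

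$$\Omega_q=\frac{2C_F}{\pi}\int_0^{\mu_I}dk_T\,\alpha_s(k_T)\simeq\frac{2C_F\alpha_s}{\pi}\,\frac{\mu}{1-2u}.$$

The ratio of the residues is $2/(\pi\kappa)$, as Eq. (22) requires.

### C. Resummation of the double logarithms

Perturbative radiation modifies Eq. (22) by powers of $\alpha_sL\ell$ and $\alpha_s\ell^2$, where $\ell=\ln(\kappa/\Lambda)$. We resum these terms and neglect single logarithms, including those in the scale dependence of $\Omega_q$ [24].

We use the transform $\tilde f(\nu)=\nu\int_0^\infty dE_0\,e^{-\nu E_0}f(E_0)$. It replaces the veto by the weight $e^{-\nu E_{\rm cone}}$. Let $\tilde J$ be the average of this weight, integrated over the quark position with the measure $d^2x/(\pi|x|^2)$. Then

$$\tilde J={\rm const}-\ln R^2-\tilde\Delta .$$

By Sec. III, $\Delta_{\rm pert}$ has no double logarithms. Perturbatively, therefore, $-\partial_R\tilde J=2/R$ at our accuracy.

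Resolve the event into subjets of angular size $\xi$, with $\nu\Lambda\ll\xi\ll R$. Let $N_j(E,\xi)\,dE$ be the number of subjets of type $j=q,g$ and energy $E$ at the edge, per unit normal distance. This density includes the weight $e^{-\nu E'}$, where $E'$ is the energy that the rest of the event deposits in the cone. At logarithmic accuracy it is the same on both sides of the edge, because the rest of the event does not resolve a displacement of order $\xi$.

Enlarging the cone moves these subjets inside, which multiplies their weight by $e^{-\nu E}$. Hence

$$-\partial_R\tilde J=\sum_j\int dE\,N_j(E,\xi)\,\bigl(1-e^{-\nu E}\bigr)\equiv\frac2R\sum_jp_j(\xi),\qquad p_q+p_g=1 . \tag{25}$$

Now add hadronization. By colour coherence, radiation at angles of order $\xi$ sees only the total colour of the subjet. Equation (20) shows that a subjet at distance $\xi$ sends a mean energy $\Omega_j/(\pi\xi)$ across the edge. Here $\Omega_g$ is defined like $\Omega_q$, but with adjoint Wilson lines.

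Since $\xi\gg\nu\Lambda$, we can expand the weight to first order in this energy. The cone gains it if the subjet is outside, and loses it if the subjet is inside. The two cases sum to

$$-\frac{\nu\,\Omega_j}{\pi\xi}\,N_j\,\bigl(1-e^{-\nu E}\bigr).$$

This is the same combination as in Eq. (25). Therefore

$$\tilde\Delta_{\rm had}=\frac{2\nu}{\pi R}\int_{\nu\Lambda}^R\frac{d\xi}{\xi}\,\bigl[\Omega_g-(\Omega_g-\Omega_q)\,p_q(\xi)\bigr]. \tag{26}$$

The fraction $p_q$ is the probability that a quark at distance $\xi$ emits no gluon with $E>1/\nu$ into the cone. For emission angles $\xi\ll\theta\ll R$, the cone covers half of the azimuth. Thus $p_q=e^{-\Phi}$, with

$$\Phi(\xi)=\frac{C_F}{\pi}\int_\xi^R\frac{d\theta}{\theta}\int_{1/\nu}^{E_T}\frac{dE}{E}\,\alpha_s(E\theta). \tag{27}$$

We can check $p_q+p_g=1$ directly at first order. A quark at distance $D$ produces a density of gluons on the edge equal to

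$$\frac{C_F\alpha_s}{\pi^2E}\int_{-\infty}^\infty\frac{dy}{D^2+y^2}=\frac{C_F\alpha_s}{\pi ED}.$$

Integrating over $\xi<D<R$ and $1/\nu<E<E_T$ gives $p_g=\Phi$, as required.

The inverse transform of $\nu^{1+\beta}$ is $E_0^{-1-\beta}/\Gamma(-\beta)$. At our accuracy, $\nu f(\ln\nu)$ therefore becomes $-f'/E_0$, evaluated at $\nu=1/E_0$. Applying this to Eq. (26), we find

$$\boxed{\ \Delta_{\rm had}=\frac{2}{\pi E_0R}\,\bigl[\Omega_g-(\Omega_g-\Omega_q)\,\mathcal P\bigr],\ } \tag{28}$$

$$\mathcal P=e^{-\Phi(\Lambda/E_0)}+\int_{\Lambda/E_0}^R\frac{d\xi}{\xi}\,\frac{\partial\Phi}{\partial\ln\nu}\,e^{-\Phi(\xi)} .$$

For fixed coupling, with $\lambda=C_F\alpha_sL\ell/\pi$, the integral is elementary:

$$\mathcal P=e^{-\lambda}+\frac{\ell}{L}\,\frac{1-(1+\lambda)e^{-\lambda}}{\lambda}. \tag{29}$$

As $\alpha_s\to0$, $\mathcal P\to1$ and Eq. (22) is recovered.

The last fraction in Eq. (29) equals $\int_0^1dy\,(e^{-\lambda y}-e^{-\lambda})$. By convexity it is at most $(1-e^{-\lambda})/2$. Hence $0<\mathcal P\le1$ whenever $\ell\le2L$, which holds for ATLAS. The double logarithms then move the coefficient from $\Omega_q$ towards $\Omega_g$, but never outside that interval. They do not suppress the correction, because every event removed by the Sudakov factor is compensated by one with a gluon at the edge.

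## V. Predictions at 13 TeV and the ratios for different rapidity regions

Table I evaluates the formulas above for the ATLAS isolation. No simulation is involved. We use the one-loop coupling with five flavours and $\alpha_s(M_Z)=0.118$. We take $\Omega_q=0.5$ GeV, the value used for jets in Refs. [21,25], and assume Casimir scaling, $\Omega_g=\frac94\Omega_q$. In Eq. (29) we set $\Lambda=0.5$ GeV and $\lambda=C_F\tau\ell$.

**Table I.** Contributions to $\Delta$. The column $\Delta_{\rm NNLO}=\zeta_2C_F\alpha_s(E_T)L/\pi$ is the part of Eq. (17) already contained in an NNLO calculation with $\mu=E_T$.

| $E_T$ (GeV) | $R$ | $\tau$ | $\Delta_{\rm NNLO}$ | $\Delta_{\rm pert}$, Eq. (17) | Eq. (19) | $\Delta_{\rm had}$, Eq. (22) | $\Delta_{\rm had}$, Eq. (28) |
|---|---|---|---|---|---|---|---|
| 125 | 0.4 | 0.179 | 0.25 | 0.47 | 0.01 | 0.15 | 0.19 |
| 250 | 0.4 | 0.199 | 0.27 | 0.53 | 0.02 | 0.14 | 0.18 |
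| 350 | 0.4 | 0.206 | 0.28 | 0.55 | 0.02 | 0.13 | 0.17 |
| 250 | 0.2 | 0.234 | 0.27 | 0.64 | 0.03 | 0.27 | 0.34 |

The corresponding correction to an NNLO prediction is

$$\frac{\delta\sigma}{\sigma}=-h\,\bigl(\Delta_{\rm pert}-\Delta_{\rm NNLO}+\Delta_{\rm had}\bigr). \tag{30}$$

The slope $h$ can be obtained in each bin from an existing NLO program. For orientation we use the results of Ref. [7] for $\sqrt s=7$ TeV, $E_T=100$ GeV and $\epsilon=0.04$. They have the same $E_T/\sqrt s$ as a 186 GeV photon at 13 TeV. The cross sections there are 4.35, 3.86 and 3.73 pb/GeV for $R=0.1$, 0.3 and 0.4, so

$$h\simeq\frac{4.35-3.86}{3.73\,\ln9}\simeq0.06 .$$

For $R=0.4$, the logarithms beyond NNLO then lower the cross section by about 1.5%. Roughly two thirds of this comes from the running coupling. Hadronization lowers the cross section by about 1% more, and by about 2% for $R=0.2$. These shifts are comparable to the NNLO scale uncertainty and to the 2% fragmentation contribution found at low $E_T$ in Ref. [4].

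These numbers are estimates of size. Equation (19) suggests that truncating the leading logarithms costs only about 0.1% of the cross section, but subleading logarithms may be larger. The scale $\kappa$ is not much above $\Lambda$, so higher powers of $\Lambda/\kappa$ and single logarithms can be sizeable. The value of $\Omega_q$ also depends on the perturbative order with which it is combined. Terms suppressed by $R^2$ or $\epsilon$ beyond NNLO, and the underlying event, are not included.

Finally, we consider the ratio $R_\eta^\gamma$ of forward to central cross sections studied in Ref. [1]. Since $\Delta$ does not depend on the rapidity or on the parton densities, Eq. (5) gives

$$\frac{\delta R^\gamma_\eta}{R^\gamma_\eta}=-\,(h_{\rm forward}-h_{\rm central})\,\Delta . \tag{31}$$

Both effects cancel in this ratio to the extent that the two slopes agree. They do not cancel in the ratio of the $R=0.2$ and $R=0.4$ cross sections measured in Ref. [11]. From Table I, hadronization alone lowers that ratio by about 1%. The measurement is therefore a natural place to test Eq. (22).

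## VI. Summary and conclusions

We have calculated two contributions to the isolated prompt photon cross section that are absent from NNLO predictions. For a narrow cone and a small isolation energy, both are described by one effective radius.

The sum rule (12) gives the leading isolation logarithms in closed form. We obtained them with full colour at N³LO and N⁴LO, and at large $N_c$ at N⁵LO. Beyond NNLO they had previously been available from a numerical resummation at large $N_c$.

Hadronization near the edge of the cone gives a correction of order $\Lambda/(E_0R)$. Its lowest-order coefficient, $2\Omega_q/\pi$, follows from boost and rotation invariance and needs no hadronization model. After the double logarithms are resummed at fixed coupling, $\Omega_q$ is replaced by a value between the quark and gluon parameters.

Both effects are at the percent level at 13 TeV, and Eq. (30) adds them to an existing NNLO prediction. The subleading logarithms and the complete N³LO correction remain to be calculated.

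## References

[1] M. Goharipour and H. Mehraban, arXiv:1703.01682.

[2] S. Catani, M. Fontannaz, J. Ph. Guillet and E. Pilon, JHEP 05 (2002) 028.

[3] J. M. Campbell, R. K. Ellis and C. Williams, Phys. Rev. Lett. 118 (2017) 222001; X. Chen, T. Gehrmann, N. Glover, M. Höfer and A. Huss, JHEP 04 (2020) 166.

[4] X. Chen, T. Gehrmann, E. W. N. Glover, M. Höfer, A. Huss and R. Schürmann, arXiv:2205.01516.

[5] M. Czakon, F. Eschment, T. Generet and R. Poncelet, arXiv:2604.12613.

[6] S. Catani, M. Fontannaz, J. Ph. Guillet and E. Pilon, JHEP 09 (2013) 007.

[7] M. Fontannaz and J. Ph. Guillet, arXiv:2506.16092, Tables 1 and 2.

[8] M. Dasgupta and G. P. Salam, Phys. Lett. B 512 (2001) 323.

[9] M. Balsiger, T. Becher and D. Y. Shao, arXiv:1803.07045.

[10] T. Becher, S. Favrod and X. Xu, arXiv:2208.01554.

[11] ATLAS Collaboration, JHEP 07 (2023) 086.

[12] A. Banfi, G. Marchesini and G. Smye, JHEP 08 (2002) 006.

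[13] Y. Hatta and T. Ueda, Phys. Rev. D 80 (2009) 074018.

[14] M. D. Schwartz and H. X. Zhu, arXiv:1403.4949.

[15] G. Marchesini and A. H. Mueller, Phys. Lett. B 575 (2003) 37.

[16] J. G. M. Gatheral, Phys. Lett. B 133 (1983) 90; J. Frenkel and J. C. Taylor, Nucl. Phys. B 246 (1984) 231.

[17] K. Khelifa-Kerfa and Y. Delenda, arXiv:1501.00475.

[18] Yu. L. Dokshitzer and B. R. Webber, Phys. Lett. B 352 (1995) 451.

[19] C. Lee and G. Sterman, Phys. Rev. D 75 (2007) 014022.

[20] V. Mateu, I. W. Stewart and J. Thaler, arXiv:1209.3781.

[21] M. Dasgupta, L. Magnea and G. P. Salam, arXiv:0712.3014.

[22] M. Dasgupta and Y. Delenda, arXiv:0903.2187.

[23] A. H. Hoang, S. Mantry, A. Pathak and I. W. Stewart, arXiv:1906.11843.

[24] M. Dasgupta and F. Hounat, arXiv:2411.16867.

[25] M. Dasgupta, F. A. Dreyer, G. P. Salam and G. Soyez, arXiv:1602.01110.
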